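# Conductance Quantization in Finite-Scale Systems with Multiple Percolation Channels

Claude

*Autonomous unpublished manuscript*

We consider site percolation on an $h\times L$ rectangle of the square lattice, with the current flowing along the short side $h$. For $L/h\to\infty$ at any rate, we prove that all channels present at a given $p$ in the threshold window have asymptotically the same resistance, and that the rescaled thresholds at which they appear form a Poisson process. The $n$-th threshold therefore multiplies the conductance by $n/(n-1)$. The result includes samples whose thresholds tend to the critical point.

## 1. Introduction

An infinite lattice has a sharp percolation threshold $p_c$, and much is known about large planar samples near it. First, several spanning clusters can coexist [1,2]. Second, the threshold of a square is spread over Kesten's window [3], and on the triangular lattice its limit law is not Gaussian [4]. Third, Đanković, Markering, Miller and Yuan [5], building on [6], found the scaling limit of the resistance at $p=p_c$ on the triangular lattice. They note that their tightness argument also applies to the square lattice.

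However, a long strip starts to conduct well below this window, through rare clusters much longer than the correlation length. Grimmett [7] located this transition for $h$ proportional to $\log L$. Ornstein–Zernike theory describes the shape of such clusters at fixed $p$ [8], and D'Alimonte and Manolescu [9] made it uniform up to $p_c$ for bond models. These works do not treat the conductance or the sequence of thresholds.

Meilikhov [10] studied both, as a model of cluster films and disordered electron gases. He observed conductance jumps of similar size in simulations. From an assumed recursion and a uniform approximation to the threshold density, he obtained mean thresholds $\bar p+2\sigma(1-2^{1-n})$. Here we prove a law for the jumps and find the joint law of the thresholds, for every way in which $L/h$ can diverge. The main difficulty is to show that the resistance of a channel self-averages even when the correlation length diverges.

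## 2. Percolation in long strips

### 2.1. Model and results

The sites of $\mathbb Z^2$ carry independent labels $U_v$, uniform on $[0,1]$. A site is open at $p$ if $U_v\le p$. The sample is $\{1,\dots,L\}\times\{1,\dots,h\}$. Unit resistors join neighbouring open sites, and join each open site of row $1$ (row $h$) to the lower (upper) electrode.

A *crossing* is a self-avoiding open path from row $1$ to row $h$. A *channel* is an open cluster that contains a crossing. Let $N(p)$ be the number of channels, $G(p)$ the conductance, and $p^{(n)}$ the $n$-th value of $p$ at which $N$ increases.

In the infinite strip of height $h$, let $u(p)$ be the mean number of channels per unit length. Let $\mathsf Q$ be the law of a typical channel $\mathcal C$, with average $\langle\cdot\rangle$. Thus $u\langle F\rangle$ is the expected sum of $F$ over the channels with a given leftmost column. A site of $\mathcal C$ is *red* [11] if it lies on all its crossings. Let $J$ be the number of red sites and $R$ the resistance of $\mathcal C$, and put
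$$\kappa(p)=\langle J\rangle,\qquad r(p)=\langle R\rangle .$$
Let $p_*$ be the smallest solution of $Lu(p)=1$. Put $\kappa_*=\kappa(p_*)$ and $p(t)=p_*t^{1/\kappa_*}$. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a rate-one Poisson process on $(0,\infty)$.

**Theorem 1.** *Let $L/h\to\infty$, with $h\ge1$ arbitrary.*

*(a) The variables $(p^{(n)}/p_*)^{\kappa_*}$, $n\ge1$, converge jointly in law to $\Gamma_n$, $n\ge1$.*

*(b) For fixed $t>0$ and $n\ge1$, in probability,*
$$r(p(t))\,G(p(t))-N(p(t))\to0,$$
$$r(p^{(n)})\,G(p^{(n)})\to n,\qquad r(p^{(n)})\,G(p^{(n)}-)\to n-1 .$$

*(c) If $h=o(\log^{5/4}(L/h))$, then $\sup_{t\le t_0}|r(p_*)G(p(t))-N(p(t))|\to0$ in probability for every $t_0$.*

The theorem has the following consequences.

- The process $r(p(t))G(p(t))$ converges to the Poisson counting process in finite-dimensional distributions.
- For $n\ge2$, the ratio $G(p^{(n)})/G(p^{(n)}-)$ tends to $n/(n-1)$.
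- The gaps $\kappa_*\log(p^{(n+1)}/p^{(n)})$ tend to independent exponential variables with means $1/n$.
- The recursion of [10] gives the next threshold the law of the first, conditioned to exceed the previous one. This rule is asymptotically exact. The gaps proportional to $2^{-n}$ found there come from the uniform approximation.

Let $\xi=\xi(p)$ be Kesten's length, the first scale at which a square is crossed with probability below a small fixed constant. We round it up to a power of $3$, at least $81$. Call a sequence $(p,h)$ *dilute* if either $p\to0$, or $p_0\le p<p_c$ for some $p_0>0$ and $h/\xi\to\infty$.

**Theorem 2.** *Along every dilute sequence, $\langle|R/r-1|\rangle\to0$ and $\langle|J/\kappa-1|\rangle\to0$.*

In Sections 2.2–2.6 we take $p_0\le p<p_c$, with constants depending on $p_0$. Section 2.7 treats $p\to0$.

### 2.2. Known facts

Distances are in the maximum norm, $\Lambda_n=[-n,n]^2$, and closed paths may take diagonal steps. We use the FKG and BK inequalities [12], the Dirichlet and Rayleigh principles [13], and the following results of Kesten's theory. They are found in [3] and [14]; Section 8.1 of [14] discusses the square lattice. In (P1), (P3) and (P4), lengths are at most a fixed multiple of $\xi$.

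**(P1)** A rectangle of fixed shape is crossed lengthwise by an open path, and by a closed path, with probabilities bounded below.

**(P2)** The box $\Lambda_\xi$ is joined to distance $k\xi$ with probability at most $Ce^{-ck}$.

**(P3)** The probability of four alternating arms from distance $m$ to distance $n$ is comparable to its critical value $\pi(m,n)$. This remains true if the arms must end in prescribed intervals and be extendable there. The function $\pi$ is quasi-multiplicative, and $\pi(m,n)\ge c(m/n)^{2-\alpha}$ for some $\alpha>0$.

**(P4)** Three alternating arms in a half-plane, from distance $m$ to distance $n$, have probability at most $C(m/n)^2$.

**(P5)** With $\phi_n=n^2\pi(1,n)$, one has $(p_c-p)\phi_\xi\asymp1$.

By (P3), $\phi_{n'}\ge c(n'/n)^\alpha\phi_n$ for $n'\ge n$.

Distinct channels give disjoint occurrences of a connection event. If the event has probability at most $1/2$, BK bounds the expected number of such channels by twice that probability. We use this without comment.

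### 2.3. The shape of a channel

Cut the strip into $K=\lceil h/\xi\rceil$ *layers* of height $\xi$, and the layers into *blocks* of width $\xi$. The top layer may be thinner. We assume that $K$ is large.

Place the leftmost column of the typical channel uniformly among $\xi$ consecutive columns. Translation invariance gives, for a fixed block $B_j$ of layer $j$ and any translation-covariant $g\ge0$,
$$\xi u\,\Big\langle\sum_{B\subset\text{layer }j}g(B,\mathcal C)\Big\rangle=\mathbb E\sum_{\mathcal C}g(B_j,\mathcal C).\tag{1}$$

Let $a_j$ and $b_j$ be the probabilities that $B_j$ is joined in the strip to row $1$ and to row $h$. By (P1) and FKG, enlarging $B_j$ by a bounded factor changes them by a bounded factor. Put
$$d_j=2+\xi^{-1}\operatorname{diam}(\mathcal C\cap\text{layer }j).$$
This bounds the number of blocks of layer $j$ that $\mathcal C$ meets.

For $k<j\le K-k$, a site $v$ is a *$(j,k)$-neck* if $\mathcal C=\mathcal C^-\cup\mathcal C^+$, where the two parts communicate only through their single common site $v$, the part $\mathcal C^-$ lies below layer $j+k$, and $\mathcal C^+$ lies above layer $j-k$. A neck is red.

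**Lemma 1.**

*(i) $a_jb_j\asymp\xi u$ for all $j$.*

*(ii) $\mathsf Q(d_j>k)\le Ce^{-c\sqrt k}$.*

*(iii) There is a $(j,k)$-neck with $\mathsf Q$-probability at least $1-Ce^{-ck}$.*

*(iv) Let $V(B)\ge0$ be covariant and depend only on sites within $5\xi$ of $B$. Let $\Sigma_j$ be its sum over the blocks of layer $j$ met by crossings of $\mathcal C$. Then $\langle\Sigma_j\rangle\le C\,\mathbb EV$ and $\langle\Sigma_j^q\rangle^{1/q}\le C_q\|V\|_{2q}$.*

Part (i) is an analogue of the pure exponential estimate in [9].

*Proof.* Let $\delta_j$ be the largest diameter, over all crossings $\gamma$ of $\mathcal C$, of either of the following sets:

- the part of $\gamma$ between its first and last visits to layer $j$;
- a component of $\mathcal C\setminus\gamma$ that meets layer $j$.

With $\mu=\max_ia_ib_i$, we claim that
$$\xi u\,\mathsf Q(\delta_j\ge k\xi)\le C\mu e^{-ck}.\tag{2}$$

In the first case, let the two visits lie in blocks $B,B'$ that are $d$ blocks apart. There are three disjoint open paths: from near $B$ to row $1$, from near $B'$ to row $h$, and from near $B$ to a distance of order $\max(k,d)\xi$. By (1), BK and (P2), this case contributes at most $Ca_jb_j\sum_de^{-c\max(k,d)}$.

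In the second case, the component is adjacent to $\gamma$ in a block of some layer $i$. The two halves of $\gamma$ and a path in the component are disjoint. This contributes at most $C\sum_ia_ib_ie^{-c\max(k,|i-j|)}$, and (2) follows.

Suppose that $\delta_i<k\xi$ whenever $|i-j|\le k+1$. Then the sites of $\gamma$ in these layers form a set of diameter $O(k^2\xi)$, and every site of $\mathcal C$ in layer $j$ is within $k\xi+1$ of this set. Hence
$$\xi u\,\mathsf Q(d_j>k)\le C\mu e^{-c\sqrt k}.$$

Join $B_j$ to both electrodes and surround it by an open circuit. By FKG, a channel meets $B_j$ with probability at least $ca_jb_j$. For the maximizing $j$, (1) gives
$$c\mu\le\xi u\langle d_j\rangle\le k\,\xi u+C\mu\sum_{k'\ge k}e^{-c\sqrt{k'}}.$$
A large constant $k$ yields $\mu\le C\xi u$. Conversely, every crossing meets layer $j$, so $\xi u\le Ca_jb_j$ by BK. This proves (i) and (ii).

For (iii), we may assume $k'=\lfloor k/5\rfloor\ge3$. By (2), we may also assume $\delta_i<k'\xi$ for $|i-j|\le k$. Fix a crossing $\gamma$. Let $\gamma^-$ consist of the lower electrode and $\gamma$ up to its first visit to layer $j-k'$. Let $\gamma^+$ consist of the upper electrode and $\gamma$ from its last visit to layer $j+k'$.

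If no other site separates $\gamma^-$ from $\gamma^+$, Menger's theorem gives two paths between them with disjoint interiors. One extends along $\gamma^\pm$ to a crossing. The interior of the other avoids this crossing, meets layer $j$, and has diameter at least $k'\xi$. This contradicts the bound on $\delta_j$. So there is a separating site $v\in\gamma$, and it is red.

Let $\mathcal C^-$ consist of $v$ and the sites joined to row $1$ without $v$. Let $\mathcal C^+$ consist of $v$ and the remaining sites. Before $v$, the path $\gamma$ does not go above layer $j+2k'$. Every other site of $\mathcal C^-$ is in a component of $\mathcal C\setminus\gamma$ that touches this part of $\gamma$ or row $1$. Such a component cannot reach layer $j+k$, since $\delta_{j+k}<k'\xi$. In the same way, $\mathcal C^+$ lies above layer $j-k$.

For (iv), a crossing through $B$ joins the $5\xi$-neighbourhood of $B$ to both electrodes by disjoint paths outside that neighbourhood. These are independent of $V(B)$, so (1), BK and (i) give the first bound. For the second, use $\Sigma_j^q\le d_j^q(\sum V^{2q})^{1/2}$, Cauchy–Schwarz, (ii) and the first bound. ∎

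### 2.4. Red sites and resistance in one layer

Let $J_j$ be the number of red sites in layer $j$. Let $R_j$ be the energy that the unit current dissipates there, each edge being assigned to one of its sites. Thus $J=\sum J_j$ and $R=\sum R_j$.

**Lemma 2.** *There is a number $w=w(p)\ge1$ such that*
$$\langle J_j\rangle\le C\phi_\xi,\qquad\langle R_j^2\rangle\le Cw^2,\qquad\kappa\ge cK\phi_\xi,\qquad r\ge cKw.$$
*For $2\le j\le K-2$, also $\langle J_j^2\rangle\le C\phi_\xi^2$.*

Resistance bounds of this kind at $p=p_c$ are proved in [5]. We need them below $p_c$ and give a separate proof. Forcing the current through local bottlenecks is in the spirit of [5,6].

*Proof.* We use *triadic boxes* $z+\Lambda_n$, where $n$ is a power of $3$ and $z\in2n\mathbb Z^2$. Let $A$ be a power of $3$. Suppose that nonnegative variables $V_n$ attached to these boxes depend only on $z+\Lambda_{3n}$, and that $V_{An}$ is at most the sum over its $A^2$ sub-boxes. Split the sub-boxes into 16 independent families. Rosenthal's inequality [15] gives
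$$\|V_{An}\|_q\le C_qA^2\,\mathbb EV_n+C_qA^{2/q}\|V_n\|_q.\tag{3}$$

**Step 1: red sites.** Let $d$ be the distance of a site $v$ from the nearer boundary row. Let $A_v$ be the event that $v$ has four arms to distance $\min(d,\xi/3)$ and, if $d<\xi/6$, three half-plane arms from distance $2d$ to distance $\xi/3$.

A red site satisfies $A_v$. Indeed, its two open arms cannot be joined around it, and the arm towards the far electrode cannot be joined to the near one. By (P3) and (P4), every block satisfies
$$\sum_{v\in B}\mathbb P(A_v)\le C\phi_\xi+C\xi\sum_{d\le\xi}\pi(1,d)(d/\xi)^2\le C\phi_\xi.\tag{4}$$

Now let $V_n$ count the sites of $\Lambda_n$ with four arms to distance $n$, so that $\mathbb EV_n\le C\phi_n$. Apply (3) with $2/q<\alpha$ and $A$ large. The growth of $\phi$ gives $\|V_n\|_q\le C_q\phi_n$ by induction.

Let $J_j^*\ge J_j$ count the sites satisfying $A_v$ in the blocks of layer $j$ met by crossings. By Lemma 1(iv),
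$$\langle J_j^*\rangle\le C\phi_\xi\ \ \text{for all }j,\qquad\langle(J_j^*)^4\rangle\le C\phi_\xi^4\ \ \text{for }2\le j\le K-2.\tag{5}$$

**Step 2: a subadditive quantity.** Call a function $f$ on the open sites of $\Lambda_{3n}$ *admissible* if it is harmonic away from $\partial\Lambda_{3n}$ and its flux through each level is at most $1$. The flux through level $s$ is $\sum(f(y)-f(x))$, summed over open edges with $f(x)\le s<f(y)$. The potential of a unit current satisfies this flux condition.

The *range* of $f$ on a set of open edges is the length of the union of the intervals $[f(x),f(y)]$. Integrating the flux over levels shows that the energy on the set is at most the range.

Let $Y_n$ be the supremum of the range on the open edges of $\Lambda_n$, over admissible $f$. Then $Y_n\le Cn^2$, and (3) applies to $Y$. Fix $q=\max(8,4/\alpha)$ and put $s_n=\|Y_n\|_q$.

**Step 3: bottlenecks.** Take powers of $3$ with $m\ll\ell\ll\rho\le n/9$. Their ratios to $n$ are fixed below. Put $S=\Lambda_{2n}$ and $S'=\Lambda_{2n+m}$, and mark points of $\partial S$ at spacing $m$.

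For marked points $x,y$ at distance at least $8\ell$, put $B_x=x+\Lambda_{3m}$ and $B_y=y+\Lambda_{3m}$. Let $Z_{xy}$ be the resistance between $B_x$ and $B_y$ in the open network of $S'$, with these two boxes declared open and each short-circuited. Let $E_{xy}$ be the event that an open path in $S$ joins $x+\Lambda_m$ to $y+\Lambda_m$. Put
$$\zeta_n=\max_{x,y}\mathbb E[Z_{xy};E_{xy}].$$
We claim that, given $\varepsilon>0$ and $\rho/n$, the other ratios can be chosen so that for large $n\le\xi$,
$$\mathbb EY_n\le C'\zeta_n+C_\varepsilon(n/\rho)^{2/q}s_\rho+\varepsilon s_n.\tag{6}$$
Here $C_\varepsilon$ depends only on $\varepsilon$, while $C'$ may also depend on $\rho/n$.

Let $H(a,b)$ be the following event. Whenever two open sites of $S'$ are within $10a$ of each other and of $\partial S'$, and both lie in clusters of $S'$ of diameter at least $2b$, they are joined in $S'$ by an open path of diameter at most $2b$. Its failure produces three half-plane arms somewhere along $\partial S'$. By (P4), it fails with probability at most $Cna/b^2$.

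The number $M$ of clusters of $S$ joining $\Lambda_n$ to $\partial S$ has exponential tails, by (P1) and BK. Choose $k=k(\varepsilon)$, then $\ell/n$, then $m/n$, so that
$$\mathcal H=\{M\le k\}\cap H(\ell,\rho)\cap H(m,\ell)$$
has probability at least $1-\varepsilon^2$.

Let $O$ be the maximum of $Y$ over the triadic boxes of radius $\rho$ that meet $S'$. Then $\mathbb EO\le C(n/\rho)^{2/q}s_\rho$. An admissible $f$ varies by at most $9O$ along an open path in $S'$ of diameter at most $2\rho$.

Assume $\mathcal H$ and fix an admissible $f$. It is constant on clusters of $S$ that miss $\partial S$. On each of the $M$ crossing clusters, it attains its maximum and minimum at sites $x',y'\in\partial S$. If $|x'-y'|\le10\ell$, then $H(\ell,\rho)$ gives $f(x')-f(y')\le9O$.

Otherwise take marked points $x,y$ within $m$ of $x',y'$, so that $E_{xy}$ holds. Put $f_+=f(x')-9O$ and $f_-=f(y')+9O$, and suppose $f_+>f_-$. Define a test function $g$ as follows.

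- On clusters of $S'$ of diameter at least $2\ell$, let $g$ be $f$ truncated to $[f_-,f_+]$.
- On a smaller cluster, let $g=f_+$ if it meets or neighbours $B_x$, and $g=f_-$ otherwise.

No small cluster meets or neighbours both boxes. By $H(m,\ell)$, the function $g$ equals $f_+$ at all open sites of $S'$ in or next to $B_x$, and $f_-$ at those in or next to $B_y$. Extend it to the two boxes by these values. Its energy is at most $f_+-f_-$, by the flux condition. Dirichlet's principle gives $Z_{xy}\ge f_+-f_-$.

Therefore, on $\mathcal H$,
$$Y_n\le k\Big(18\,O+\sum_{x,y}Z_{xy}\mathbf 1_{E_{xy}}\Big).$$
Also $\mathbb E[Y_n;\mathcal H^c]\le\varepsilon s_n$. This proves (6).

Insert (6) into (3) and write $\sigma_n=s_n/n^\alpha$. Choose $A\ge243$ with $C_qA^{2/q-\alpha}\le1/8$. Next choose $\varepsilon$ small, and then $\rho/n$ small. Since $2/q<\alpha$, this can be done so that, for $n$ above a constant $n_0$ and $An\le\xi$,
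$$\sigma_{An}\le C\zeta_n/n^\alpha+\tfrac14\sigma_n+\tfrac14\sigma_\rho .$$
Define $w$ as the maximum of $\xi^\alpha$ and the numbers $(\xi/n)^\alpha\zeta_n$ for triadic $n_0\le n\le\xi/A$. Induction gives
$$s_n\le Cw\,(n/\xi)^\alpha\qquad(n\le\xi).\tag{7}$$

**Step 4: the bound on $R_j$.** Let $D$ be the largest resistance, in the open network of $\Lambda_{3\xi}$, between two sites $x,y$ joined within $\Lambda_\xi$.

Take the maximal triadic boxes in $\Lambda_\xi$ whose threefold enlargements avoid $x$ and $y$. There are boundedly many of each size, and they cover all but boundedly many edges. The potential of the unit current from $x$ to $y$ is admissible for each of them. Hence $D\le C+C\sum_\rho\max Y_\rho$, where the maximum runs over the triadic boxes of radius $\rho$ in $\Lambda_\xi$. By (7),
$$\|D\|_q\le C+C\sum_\rho(\xi/\rho)^{2/q}s_\rho\le Cw .$$

Now let $f$ be the potential of the unit current through a channel. By reciprocity and the maximum principle, $|f(x)-f(y)|$ is at most the resistance between $x$ and $y$ in the channel with its electrodes.

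Let $B'$ be the box of radius $\xi$ concentric with a block $B$. If $x,y$ are joined in the part of $B'$ inside the strip, this resistance is at most $D(B')$, by Rayleigh's principle. Near an electrode, contract the sites beyond it into the electrode; other clusters then become dead ends.

Let $M(B)$ count the clusters of this part of $B'$ that join $B$ to $\partial B'$. It has exponential tails. The range of $f$ on the edges assigned to $B$, and hence their energy, is at most $1+M(B)D(B')$. The term $1$ covers edges to an electrode. Only edges on crossings carry current, so Lemma 1(iv) gives $\langle R_j^2\rangle\le Cw^2$.

**Step 5: lower bounds.** Fix $10\le j\le K-10$, a block $B$ of layer $j$, and its box $B'$. Fix $n_0\le n\le\xi/A$ and a pair $x,y$ attaining $\zeta_n$. Choose of order $(\xi/n)^2$ centres $z$ for which the boxes $z+\Lambda_{4n}$ are disjoint and lie in $B$.

Let $W$ be a large constant. Let $\mathcal W$ be the event that closed paths in layer $j$ run from both sides of $B'$ to horizontal distance $W\xi$ from its centre. Translate the objects of Step 3 to $z$, and let $\mathcal F_z\subset\mathcal W$ be the following event.

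1. $E_{xy}$ holds, and open circuits in $B_x$ and $B_y$ surround $x+\Lambda_m$ and $y+\Lambda_m$.
2. Each of the two arcs of $S'\setminus(S\cup B_x\cup B_y)$ contains a closed path running from $B_x$ to $B_y$.
3. The two circuits are joined to opposite electrodes by open paths that avoid $S'\setminus(B_x\cup B_y)$.
4. The two closed paths are joined, within $B'$ and layer $j$, to the left and right paths of $\mathcal W$.

We claim that, with $c$ independent of $W$,
$$\mathbb E[Z_{xy};\mathcal F_z]\ge c\,\zeta_n\,\pi(n,\xi)\,\mathbb P(\mathcal W)\,a_jb_j.\tag{8}$$

To construct $\mathcal F_z$, take four separated arms from $z+\Lambda_{4n}$ to $\partial B'$. By (P3) they cost $c\pi(n,\xi)$. Connect them to the circuits and to the closed paths in item 2 through disjoint corridors of width of order $m$.

For the long upward path, require that a fixed segment of length $\xi$ above $B$, in the bottom row of layer $j+4$, be joined to row $h$ within the layers $\ge j+4$. This has probability at least $cb_j$. To see this, split a path from $B$ to row $h$ at its last visit to that bottom row, and use BK and (P2). The downward path is treated in the same way. All remaining connections cost a constant, by (P1).

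The added open and closed paths use disjoint regions. The event $E_{xy}$ is increasing and does not depend on the closed region. The variable $Z_{xy}$ is decreasing and does not depend on the open region. Condition on all other sites and apply FKG in each of the two regions. This gives (8).

Let $\mathcal G$ be the event that $B'$, declared open, is joined in the strip to both electrodes and to a site of layer $j$ at horizontal distance at least $W\xi$. Add an open circuit around $B'$. Then FKG, (1) and Lemma 1(ii) give
$$\mathbb P(\mathcal G)\le C\xi u\,\langle d_j;\,d_j\ge W-3\rangle\le Ce^{-c\sqrt W}a_jb_j .$$
Both $\mathcal W$ and $\mathcal G$ depend only on sites outside $B'$, and they are negatively correlated. The event $\mathcal F_z$ includes four arms from $z+\Lambda_{4n}$ to $z+\partial\Lambda_{\xi/2}$. Therefore
$$\mathbb E[Z_{xy};\mathcal F_z\cap\mathcal G]\le C\zeta_n\,\pi(n,\xi)\,\mathbb P(\mathcal W)\,\mathbb P(\mathcal G).$$
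Fix $W$ so large that this is at most half the right side of (8).

On $\mathcal F_z\setminus\mathcal G$, the channel through $B_x$ and $B_y$ cannot pass around the closed paths. Each of its crossings therefore contains a path from $B_x$ to $B_y$ in $S'$.

Its unit current $\theta$ is an average of crossings oriented along the current. If $g$ is the unit-voltage potential defining $Z_{xy}$, it follows that $1\le\sum_{e\subset S'}|\theta_e||\nabla g(e)|$. By Cauchy–Schwarz, the energy of $\theta$ in $S'$ is at least $Z_{xy}$. Summing over $z$ and using (1), Lemma 1(i) and (P3), we get
$$\langle R_j\rangle\ge c(\xi/n)^2\pi(n,\xi)\zeta_n\ge c(\xi/n)^\alpha\zeta_n .$$

The same construction, with the bottleneck replaced by one open site with four arms, gives $\langle J_j\rangle\ge c\phi_\xi$. The edges at a red site dissipate energy at least $1$, so $R\ge J/2$. Since $\phi_\xi\ge c\xi^\alpha$, summing over $j$ proves both lower bounds. ∎

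### 2.5. Self-averaging

We now prove Theorem 2 for $p\ge p_0$. Let $X_j$ be either $R_j/w$ or $J_j/\phi_\xi$. By Lemma 2, it suffices to show that $\sum_jX_j$ is within $o(K)$ of a constant in $L^1(\mathsf Q)$.

**Gluing two channels.** Let $k\ge20$ be a multiple of $4$, and let $k<m\le j\le K-m$. Put
$$F=\frac1m\sum_{j-m<i\le j-k}X_i,\qquad F'=\frac1m\sum_{j+k\le i\le j+m}X_i .$$
Let $\mathcal R$ be the event that $d_j\le k$ and that there are a $(j-k/2,k/4)$-neck and a $(j+k/2,k/4)$-neck. By Lemma 1, $\mathsf Q(\mathcal R^c)\le Ce^{-c\sqrt k}$. We claim that for any intervals $I,I'$,
$$\mathsf Q(F\in I,\,F'\in I')\ge ck^{-3}\,\mathsf Q(F\in I,\mathcal R)\,\mathsf Q(F'\in I',\mathcal R)-Ce^{-c\sqrt k}.\tag{9}$$

Call the layers $\le j-2$ the lower slab, and the layers $\ge j+2$ the upper slab. On $\mathcal R$, the channel contains exactly one channel of the lower slab, because each such channel must contain the lower neck. Below that neck, the slab channel and $\mathcal C$ have the same red sites and the same unit current. So they have the same value of $F$. The same holds for the upper slab and $F'$.

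Let $\mathcal A$ be the event that a neighbour of $B_j$ is joined, in the layers below $j$, to a channel of the lower slab with $F\in I$. Define $\mathcal A'$ symmetrically.

Split a crossing at its first and last visits to layer $j$. On $\mathcal R$ these visits are at most $k$ blocks apart, and the initial and final parts lie in disjoint regions. Hence
$$\xi u\,\mathsf Q(F\in I,\mathcal R)\le Ck\,\mathbb P(\mathcal A)\,b_j,\qquad\xi u\,\mathsf Q(F'\in I',\mathcal R)\le Ck\,\mathbb P(\mathcal A')\,a_j .$$

Given the two slabs, $\mathcal A$ and $\mathcal A'$ are increasing in the three layers between them. By FKG, they occur together with an open circuit around $B_j$ in those layers with probability at least $c\,\mathbb P(\mathcal A)\mathbb P(\mathcal A')$. One channel then contains both slab channels and meets $B_j$ or an adjacent block of layer $j$. By (1),
$$c\,\mathbb P(\mathcal A)\mathbb P(\mathcal A')\le3\xi u\big[k\,\mathsf Q(F\in I,\,F'\in I')+\langle d_j;\mathcal R^c\rangle\big].$$
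These inequalities and Lemma 1(i) give (9).

**Choice of scale.** We use the standard energy-increment argument. Put $s=\lfloor\frac12\log_2K\rfloor$. Keep a run of layers in $[2,K-2]$ whose length is a multiple of $2^s$, discarding only $O(\sqrt K)$ layers. The discarded layers contribute $o(K)$ in mean.

Let $M_i$ be the function on this run obtained by averaging $X$ over consecutive intervals of length $2^i$. The differences $M_i-M_{i+1}$ are orthogonal, and $\langle X_j^2\rangle\le C$. So for some $i\in[s/2,s)$, the mean square of $M_i-M_{i+1}$ is at most $C/s$.

Take $m=2^i$, which tends to infinity. Define $F,F'$ at the midpoint of each interval of length $2m$. For fixed $k$, they differ from the averages over the two halves by $O(k/m)$ in $L^2$. Thus $\langle(F-F')^2\rangle$, averaged over the intervals, tends to $0$.

Fix a small $\eta>0$. Let $x_-\le x_+$ be the $\eta$- and $(1-\eta)$-quantiles of $F$, and let $x'_\pm$ be those of $F'$. Choose $k=k(\eta)$ large. By (9), the events $\{F\ge x_+,F'\le x'_-\}$ and $\{F\le x_-,F'\ge x'_+\}$ both have probability at least some $c_\eta>0$. Therefore
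$$(x_+-x_-)+(x'_+-x'_-)\le2\big(\langle(F-F')^2\rangle/c_\eta\big)^{1/2}.$$

The second-moment bound gives $\langle|F-x_-|\rangle\le x_+-x_-+C\sqrt\eta$, and likewise for $F'$. Summing over the intervals, $\sum_jX_j$ is within $(C\sqrt\eta+o(1))K$ of a constant in $L^1$. Since $\eta$ is arbitrary, the proof is complete. ∎

### 2.6. The birth of a channel

**Lemma 3.** *Fix $\tau>0$. Along a dilute sequence, put $\mathcal I=[pe^{-\tau/\kappa(p)},p]$.*

*(i) Uniformly for $p'\in\mathcal I$, the sequence $(p',h)$ is dilute, $u(p')\le Cu(p)$, and $\kappa(p')\le C\kappa(p)$.*

*(ii) With probability tending to $1$, the typical channel at $p$ has a red site and, for all $p'\in\mathcal I$, contains a crossing at $p'$ exactly when all its red sites are open at $p'$.*

*(iii) Suppose $p\to0$ or $\xi^4=o(K)$. With probability tending to $1$, its resistance is $(1+o(1))r(p)$ uniformly over those $p'\in\mathcal I$ at which it conducts.*

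*Proof for $p\ge p_0$.* By Lemma 2 and (P5), $p-p'\le C(p_c-p)/K$. So (P5) and the growth of $\phi$ give $\xi(p')\asymp\xi(p)$, and the preceding sections apply at $p'$ with the same $\xi$. Part (i) follows from Lemmas 1(i) and 2, since $a_j$ and $b_j$ increase with $p$.

For (ii), condition on the label of a site. For $g\ge0$, consider the sum of $g(v,\text{configuration at }U_v)$ over the sites $v$ that have $U_v\in\mathcal I$ and lie in a channel at $U_v$. Its expectation per unit length is
$$\int_{\mathcal I}u(p')\Big\langle\sum_{v\in\mathcal C}g\Big\rangle_{p'}\frac{dp'}{p'}.\tag{10}$$

By Theorem 2, the channel has a red site with probability tending to $1$. It then contains at most one channel at each smaller parameter.

Lower the parameter through $\mathcal I$. Call a closure *exceptional* if the site is within $3\xi$ of an electrode, lies on a crossing, and satisfies $A_v$ at that moment. By (5) and (10), an exceptional closure occurs with probability at most $C\phi_\xi/\kappa\le C/K$.

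Suppose that there is none, and that the last crossing is destroyed by closing a site $v$ that was not red at $p$. Then $v$ became red when some $v'$ was closed. At that earlier moment $\{v,v'\}$ was a *minimal cut*: closing both sites destroys all crossings, but closing either one does not.

Both sites are more than $2\xi$ from the electrodes. For $v$, which satisfies $A_v$ when closed, the distance exceeds $3\xi$. The site $v'$ is either within $\xi$ of $v$ or satisfies $A_{v'}$.

Let $\Pi$ count the minimal cuts at distance more than $2\xi$ from the electrodes. Given the earlier configuration, $v$ is closed within $\mathcal I$ with probability at most $\tau/\kappa$. By (10), the failure probability is at most $C/K+C\kappa^{-2}\sup_{p'\in\mathcal I}\langle\Pi\rangle_{p'}$. It remains to prove
$$\langle\Pi\rangle\le CK\phi_\xi^2.\tag{11}$$

If $d=|v-v'|\le\xi$, each site has four arms to distance $d/3$, and there are four arms from $v+\Lambda_{2d}$ to distance $\xi$. These events are independent. By Lemma 1(iv), such pairs contribute at most
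$$CK\xi^2\sum_{d\le\xi}d\,\pi(1,d)^2\pi(d,\xi)\le CK\phi_\xi\sum_{d\le\xi}\frac{\phi_d}{d}\le CK\phi_\xi^2 .$$

If $d>\xi$, both $A_v$ and $A_{v'}$ hold. The two sites of a minimal cut lie on the same side of every red site. If they are in layers $i$ and $j$, this excludes a neck midway between them with parameter $\lfloor|i-j|/2\rfloor$. By (5), Lemma 1(iii) and Hölder's inequality, these pairs contribute at most $C\phi_\xi^2\sum_{i,j}e^{-c|i-j|}$. This proves (11) and (ii).

For (iii), the red sites divide the union of the crossings into links in series. A link with $|\sigma|$ non-red sites has resistance at most $|\sigma|+1$ while it conducts.

By Lemma 1(iii), the vertical extent, in layers, of the links meeting a given layer has exponential tails. With Lemma 1(ii), this gives $\langle\sum_\sigma|\sigma|^2\rangle\le CK\xi^4$. A link loses a site within $\mathcal I$ with probability at most $\tau|\sigma|/\kappa$. So the expected increase of resistance, while the channel conducts, is at most $CK\xi^4/\kappa\le C\xi^4$. This is $o(r)$, since $r\ge cK$. Theorem 2 completes the proof. ∎

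### 2.7. Small $p$

Let $p\to0$. Up to translation there are at most $\lambda^s$ connected sets of $s$ sites, for a constant $\lambda$. Straight columns give $u\ge p^h(1-p)^{2h}$. Hence
$$\mathsf Q(|\mathcal C|=s)\le(4\lambda)^sp^{s-h}.$$
For $s\ge(1+\delta)h$ this is at most $(C_\delta p)^{s-h}$. Therefore $\langle|\mathcal C|-h\rangle=o(h)$.

A site that is alone in its row is red. The edge between two consecutive such rows carries the whole current. Thus
$$2h-|\mathcal C|\le J\le|\mathcal C|,\qquad h+1-2(|\mathcal C|-h)\le R\le|\mathcal C|+1 .$$
This proves Theorem 2, with $\kappa\sim h$ and $r\sim h+1$.

A channel at $p$ contains at most $|\mathcal C|/h$ channels at $p'\le p$, which gives Lemma 3(i). The expected number of non-red sites with labels in $\mathcal I$ is $o(h)\tau/\kappa\to0$, which gives (ii) and (iii).

### 2.8. Proof of Theorem 1

**Location.** Fix $T\ge1$, and let $p_T$ be the smallest solution of $Lu(p)=T$. The function $u$ is continuous on $[0,p_c]$, and $u(0)=0$.

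By (P1), $u\ge c/h$ whenever $p_0\le p\le p_c$ and $h/\xi$ is bounded, with $\xi(p_c)=\infty$. So $p_T<p_c$ exists, and every subsequence has a further subsequence along which $(p_T,h)$ is dilute. We work along such subsequences.

If $p_T\ge p_0$, then Lemma 1(i), (P1) and (P2) give $e^{-CK}\le\xi u\le Ce^{-cK}$. Hence
$$h/\xi(p_T)\asymp\log(L/h).\tag{12}$$

**Poisson approximation.** At $p_T$, the mean width of a channel is $O(h)$, by Lemma 1(ii) or Section 2.7. Divide the sample into cells of length of order $L_1$, where $h\ll L_1\ll L$. The expected number of channels of the infinite strip that meet the first or last column of a cell is $O(h/L_1)\to0$.

The remaining channels in different cells are independent. By BK, the expected number of channels sharing a cell with another is $O((L/L_1)(L_1u)^2)\to0$. So, up to an error $o(1)$ in total variation, the sample contains a Poisson$(T)$ number of independent channels with law $\mathsf Q$. Their labels are independent and uniform on $[0,p_T]$.

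**Part (a).** Write $\kappa_T=\kappa(p_T)$. By Lemma 3(ii) and Theorem 2, a typical channel still conducts at $p_Te^{-s/\kappa_T}$ with probability
$$\langle e^{-sJ/\kappa_T}\rangle+o(1)\to e^{-s}.$$
With probability tending to $1$, each channel has a red site, and so is born exactly once. It follows that the numbers $T(p^{(n)}/p_T)^{\kappa_T}$ in $[0,T]$ converge to a rate-one Poisson process there. In particular, for $s\ge0$,
$$\mathbb P\big(p^{(1)}\le p_Te^{-s/\kappa_T}\big)\to1-\exp(-Te^{-s}).$$

Compare this with the same statement for $T=1$, at $s=0$ and at $s=1$. Monotonicity in $p$ gives
$$\kappa_T\log(p_T/p_*)\to\log T,\qquad\kappa_T\log(p_T/p_*)+\kappa_T/\kappa_*\to\log T+1 .$$
Hence $\kappa_T/\kappa_*\to1$ and $(p_T/p_*)^{\kappa_*}\to T$. Since $T$ is arbitrary, (a) follows.

**Part (b).** Choose $T$ and $\tau$ so large that the window $\mathcal I$ below $p_T$ contains $p(t)$, and contains $p^{(1)},\dots,p^{(n)}$ with probability close to $1$.

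Call a channel at $p'$ *atypical* if $|R/r(p')-1|>\eta$. By Theorem 2 and Lemma 3(i), the expected number of atypical channels at $p'$ tends to $0$, uniformly for $p'\in\mathcal I$. Channels conduct in parallel, so this proves the first assertion.

At the threshold $p^{(n)}$ there are $n-1$ old channels and one new one. In the Poisson approximation, the birth value of one channel is independent of the other channels. The same uniform estimate therefore shows that, with probability tending to $1$, no channel is atypical when another is born in $\mathcal I$.

The site that completes a new channel is red in it. By (10), the expected number of channels born atypical in $\mathcal I$ is at most
$$L\int_{\mathcal I}u(p')\,\langle J;\text{atypical}\rangle_{p'}\frac{dp'}{p'}+o(1).$$
By Theorem 2, the average in the integrand is $o(\kappa_T)$. Since $Lu(p')\le CT$ and $\int_{\mathcal I}dp'/p'=\tau/\kappa_T$, the bound tends to $0$. This proves (b).

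**Part (c).** If $p_T\ge p_0$, the hypothesis and (12) give $\xi^4=o(K)$. Take $T>\max(t_0,1)$. With probability close to $1$ for large $\tau$, there is no channel below $\mathcal I$. Lemma 3(iii) then gives
$$\sup_{p\le p_T}|r(p_T)G(p)-N(p)|\to0$$
in probability. Compare this with (b) at $t=1$, where $N\ge1$ has positive limiting probability. We obtain $r(p_T)/r(p_*)\to1$, which proves (c). ∎

## 3. Examples

**Strips of fixed height.** For fixed $h$, Section 2.7 gives $p_*\sim L^{-1/h}$, $\kappa_*\to h$ and $r\to h+1$. Then $(h+1)G$, as a function of $Lp^h$, converges to a Poisson process. The step $1/(h+1)$ is consistent with the jumps of about $1/10$ reported in [10] for $h=10$.

**Near-critical strips.** Suppose $h\ge c\log(L/h)$. Then $p_*$ stays away from $0$, since $u\le2(\lambda p)^h$ for small $p$. By (12), Lemma 2 and (P5),
$$\xi(p_*)\asymp\frac h{\log(L/h)},\qquad\frac{p_*}{\kappa_*}\asymp\frac{p_c-p_*}{\log(L/h)} .$$
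The second quantity is the scale of the gaps between thresholds. When $h\gg\log(L/h)$, the correlation length diverges and the channels are far from straight, but Theorem 1(b) still holds.

**Cluster films.** In deposition experiments such as [16], the coverage grows with time and the current rises in steps. For wide contacts, the model predicts that the steps after the first multiply the current by $2,\ 3/2,\ 4/3,\dots$. It also predicts mean waiting times between steps in the proportion $1:1/2:1/3:\cdots$. These are limiting statements, and we have not estimated the corrections for samples of experimental size.

## 4. Conclusions

For site percolation on the square lattice with $L/h\to\infty$, the conductance near onset is asymptotically the number of channels divided by a deterministic resistance $r(p)$. The successive thresholds are Poisson points in the variable $(p/p_*)^{\kappa_*}$, where $\kappa_*$ is the mean number of red sites in a channel. These two statements and the jump ratio $n/(n-1)$ hold with no further restriction on $h$ and $L$.

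We have proved that $r(p)$ is also asymptotically constant across the threshold window only when $h=o(\log^{5/4}(L/h))$. We expect this to hold in general, but have not proved it.
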